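\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{cleveref}
\hypersetup{colorlinks=true}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{openq}{Open Problem}[section]
\crefname{thm}{Theorem}{Theorems}
\Crefname{thm}{Theorem}{Theorems}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\eqdef}{\vcentcolon=}
\newcommand{\nuodd}{\nu^{\mathrm{odd}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\AllEq}{AE}

\title{Rank-Ramsey Graphs Below the Square Root}
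\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rank-Ramsey graphs, introduced by Beniamini, Linial and Shraibman, have small clique number and small complement rank, $\rank(A_G+I)$. The first examples have clique number at most $41$ and complement rank $\mathcal{O}(n^{0.9999})$. The triangle-free graphs of Lu, Wu and Zhou reach $\mathcal{O}(n^{3/4})$, and no triangle-free graph can go below the order of $\sqrt{n}$.

We construct two new families. Graphs in the first family \textit{pass the square root}: their clique number is at most $23$ and their complement rank is at most $n^{8/17+o(1)}$. Graphs in the second family have no odd cycle of length at most $2k+1$, and complement rank $n^{k/(k+1)+o(1)}$. This exponent is \textit{optimal} for every $k$. The second family comes from a telescoping identity on integer matrices with a common Gram matrix. The first is a sparsified lift of its triangle-free members.
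\end{abstract}

\section{Introduction}
\label{sect:intro}

The \textit{complement rank} of a graph $G$ is the real rank of $A_G+I$. It bounds the independence number from above, since an independent set induces an identity minor. Following Beniamini, Linial and Shraibman \cite{BLS24}, we call $G$ \textit{Rank-Ramsey} when its clique number and its complement rank are both small.

The interest in these graphs comes from the log-rank conjecture \cite{LS88,NW95}. If $G$ has order $n$ and clique number $d$, then $\overline{G}$ has chromatic number at least $n/d$, whereas its rank is at most $\rank(A_G+I)+1$. So a Rank-Ramsey graph separates chromatic number from rank, and does so for the simplest possible reason.

\begin{definition*}[\cite{BLS24}]
For positive integers $d$ and $n$, let $\nu_d(n)$ be the least value of $\rank(A_G+I)$ over all graphs $G$ of order $n$ with $\omega(G)\le d$.
\end{definition*}

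The main theorem of \cite{BLS24} states that $\nu_{41}(n)=\mathcal{O}(n^{1-1/10000})$, and that the exponent drops to $\log_{296}(232)\approx 0.957$ for large $d$. A second construction there brings the exponent close to $2/3$, with logarithmic clique number. For triangle-free graphs, Bamberg, Bishnoi, Ihringer and Ravi \cite{BBIR24} obtained complement rank $(1/4+o(1))n$. Recently Lu, Wu and Zhou \cite{LWZ26}, building on a construction of Codenotti, Pudl\'ak and Resta \cite{CPR00}, proved that $\nu_2(n)=\mathcal{O}(n^{3/4})$. This is the best published bound we know of for $d=41$ as well.

Triangle-free graphs can only take us so far, as $\nu_2(n)=\Omega(\sqrt{n\log n})$ by the theorem of Ajtai, Koml\'os and Szemer\'edi \cite{AKS80}. It is natural to ask whether a small clique number, such as $41$, already allows an exponent below $1/2$.

\paragraph{Our Results.} Our first theorem shows that it does.

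\begin{thm}
\label{thm:main_clique}
For every fixed integer $j\ge 3$ and $d=3\cdot 2^j-1$, there holds
\[
    \nu_d(n)\le n^{\frac{2j+2}{5j+2}+o(1)}.
\]
In particular, $\nu_{41}(n)\le \nu_{23}(n)\le n^{\frac{8}{17}+o(1)}$ and $\nu_{47}(n)\le n^{\frac{5}{11}+o(1)}$.
\end{thm}

As $8/17<0.471$, the case $j=3$ improves on both constructions of \cite{BLS24}, in rank and in clique number at once.\footnote{The theorem is aimed at small $d$. For very large $d$ another route is available: base-graphs for the random-minor argument of \cite{BLS24} can be extracted from graphs whose chromatic number is superpolynomial in their rank \cite{Goo15,Pab26}. We do not pursue that range here.}

The proof starts from the all-equal function of Nisan and Wigderson \cite{NW95}, which also underlies the second construction of \cite{BLS24}. It has three variables but only degree two:
\begin{equation}
\label{eq:ae}
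    \AllEq(x,y,z)=xy-(1-z)(x+y-1).
\end{equation}
We substitute a triangle-free graph for $x$ and for $y$, and an identity matrix for $z$. The outcome has low rank, but it is full of cliques, because a typical pair of vertices has $x=y=z=0$. We therefore thin out the second term of (\ref{eq:ae}) in two ways. The constant $1$ in $x+y-1$ is replaced by a sparse matrix, made of sliding windows in the spirit of Shigeta and Amano \cite{SA15}. The factor $1-z$ is split into bipartite pieces, and each piece is multiplied by a hash test of its own. The matrix remains binary, and a large clique would force two vertices to pass too many of these tests.

For this plan to work, the base-graph must be an essentially \textit{optimal} triangle-free Rank-Ramsey graph. We construct such graphs for every odd girth.

\begin{definition*}
For an odd integer $\ell\ge 3$, let $\nuodd_\ell(n)$ be the least value of $\rank(A_G+I)$ over all graphs $G$ of order $n$ that have no odd cycle of length at most $\ell$.
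\end{definition*}

\begin{thm}
\label{thm:main_odd}
For every fixed integer $k\ge 1$, there holds $\nuodd_{2k+1}(n)=n^{\frac{k}{k+1}+o(1)}$.
\end{thm}

Thus the polynomial separation of \cite{BLS24} persists when the forbidden clique is replaced by \textit{any} non-bipartite graph. The lower bound in \Cref{thm:main_odd} already holds for the independence number, and goes back to Erd\H{o}s \cite{Erd59}. For published constructions that control only the independence number, see \cite{CMMV24,CJMPS25}. Closer to our subject, Haviv \cite{Hav19} and Golovnev and Haviv \cite{GH20} found graphs with no short odd cycles and \textit{minrank} at most $n^{1-\delta}$, over the reals and over finite fields respectively. In minrank one is free to choose the entries on the edges and the non-zero entries on the diagonal. Here they must all equal $1$, and the rank is taken over $\RR$, which bounds it over every other field too.

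The construction has two components. The first is a telescoping identity. We start with a disjoint union of cliques, cut it into bipartite pieces, and cancel each piece by a larger one of low rank. We then do the same to the excess, and so on. Cancelling cliques by a sparse low-rank matrix is an idea of \cite{CPR00}; here it is iterated, and each round raises the odd girth. The second component lets all the pieces fit into a space of the smallest possible size. It is a matrix version of Behrend's sphere \cite{Beh46}: we fix the whole Gram matrix of several vectors, rather than the norm of one.

We stress that \Cref{thm:main_clique} does not determine the exponent of $\nu_d(n)$. The lower bound given by Ramsey numbers is only about $n^{1/d}$, and we have not closed this gap for any $d\ge 3$.

\subsection{Paper Organization}

\paragraph{Preliminaries.} \Cref{sect:prelims} fixes notation and recalls the lower bound in \Cref{thm:main_odd}.

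\paragraph{Constructions.} \Cref{sect:flats} constructs the graphs of \Cref{thm:main_odd}. \Cref{sect:lift} uses the case $k=1$ to prove \Cref{thm:main_clique}. We end with some open problems, in \Cref{sect:open}.

\section{Preliminaries}
\label{sect:prelims}

\paragraph{Graphs.} All graphs are simple and undirected. We write $A_G$, $\omega(G)$ and $\alpha(G)$ for the adjacency matrix, clique number and independence number of $G$. Every symmetric binary matrix with ones on the diagonal is $A_G+I$ for some graph $G$. Passing to an induced subgraph does not increase the complement rank.

\paragraph{Matrices.} The all-ones matrix is denoted $J$, and inequalities between matrices are entrywise. Rank is subadditive, multiplicative under the Kronecker product $\otimes$, and submultiplicative under the Hadamard product $\odot$. The rank of the matrix of an equivalence relation is its number of classes. We write $\one_S$ for the indicator function of a set $S$.

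\paragraph{Asymptotics.} Both constructions depend on a large constant $T$ and on an integer $B\to\infty$. Throughout,
\[
    q\eqdef B^T.
\]
Implicit constants may depend on $k$, $j$ and $T$, and $\tO(\cdot)$ also hides powers of $\log B$. Logarithms are binary. Suppose that for every large $B$ we have a graph of order $\Omega(q^{\beta})$ and complement rank $\tO(q^{\gamma})$. By choosing $B=\Theta(n^{1/(T\beta)})$ and deleting vertices, we obtain for \textit{every} large $n$ a graph of order $n$ and complement rank at most $n^{\gamma/\beta+o(1)}$.

\subsection{The Lower Bound}

We include the classical ball-growing argument for completeness.

\begin{proposition}
\label{prop:lower}
If a graph $G$ of order $n$ has no odd cycle of length at most $2k+1$, then
\[
    \rank(A_G+I)\ge\alpha(G)\ge \tfrac12\, n^{k/(k+1)}.
\]
\end{proposition}
\begin{proof}
Let $\lambda=n^{1/(k+1)}$, and let $S_i$ be the ball of radius $i$ around some vertex. Since $|S_{k+1}|\le\lambda^{k+1}$, there is $0\le i\le k$ with $|S_{i+1}|\le\lambda|S_i|$. An edge between two vertices at the same distance $\le k$ from the centre would give an odd cycle of length at most $2k+1$. So $S_i$ is bipartite. Take an independent subset of $S_i$ of size at least $|S_i|/2$, delete $S_{i+1}$, and repeat with the same $\lambda$. The chosen sets together form an independent set of size at least $n/(2\lambda)$.
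\end{proof}

\section{Rank-Ramsey Graphs from Trees of Flats}
\label{sect:flats}

In this section we prove the following.

\begin{theorem}
\label{thm:odd_construction}
Fix $k,T\ge 1$. For every large $B$ there is a graph $G$ with no odd cycle of length at most $2k+1$, such that
\[
    |V(G)|=\Omega\left(q^{(k+1)T-2(k+1)^2}\right) \quad\text{and}\quad \rank(A_G+I)=\tO\left(q^{kT+k+1}\right).
\]
\end{theorem}

The ratio of the two exponents tends to $k/(k+1)$ as $T$ grows. Together with \Cref{prop:lower}, this proves \Cref{thm:main_odd}.

\subsection{Part 1: Frames, Directions and Types}

A \textit{frame} is a $(k+1)\times T$ matrix $X$ with entries in $[B]$. There are $q^{k+1}$ frames, and the entries of the Gram matrix $XX^\top$ lie in $[TB^2]$. Let $\cX$ be a largest set of frames with a common Gram matrix. Then
\begin{equation}
\label{eq:frames}
    \frac{q^{k+1}}{(TB^2)^{(k+1)^2}}\le|\cX|\le q^{k+1}.
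\end{equation}
The purpose of $\cX$ is that a closed walk in it, made of rank-one steps, cannot use many directions.

\begin{lemma}
\label{lem:gram}
Let $X_0,X_1,\dots,X_m=X_0$ be real matrices with a common Gram matrix. Suppose that $X_i-X_{i-1}=v_ic_i^\top$ for every $i\in[m]$, with non-zero vectors $v_i$ and $c_i$. Then $v_1,\dots,v_m$ span a space of dimension at most $m/2$.
\end{lemma}
\begin{proof}
Put $y_i=X_{i-1}c_i+\frac12\|c_i\|^2v_i$. Expanding $X_iX_i^\top=X_{i-1}X_{i-1}^\top$ gives $v_iy_i^\top+y_iv_i^\top=0$. Taking the trace shows that $\langle v_i,y_i\rangle=0$, and applying the matrix to $v_i$ then shows that $y_i=0$. As $X_{i-1}=X_0+\sum_{l<i}v_lc_l^\top$, this reads
\[
    X_0c_i=-\tfrac12\|c_i\|^2\,v_i-\sum_{l<i}\langle c_l,c_i\rangle\, v_l .
\]
By induction, every $v_i$ lies in the span of $X_0c_1,\dots,X_0c_i$. So if $\mathsf{V}$ and $\mathsf{C}$ are the matrices with columns $v_i$ and $c_i$ respectively, then $\rank(\mathsf{V})\le\rank(\mathsf{C})$. The walk is closed, so $\mathsf{V}\mathsf{C}^\top=0$, whence $\rank(\mathsf{V})+\rank(\mathsf{C})\le m$.
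\end{proof}

\paragraph{Directions.} Let $\Delta$ be the set of integer $(k+1)\times T$ matrices whose entries have absolute value less than $B$. It contains every difference of two frames. For a positive integer $a$, define
\[
    v_a\eqdef(1,a,\dots,a^k)^\top \quad\text{and}\quad U_a\eqdef\{v_ac^\top : c\in\ZZ^T\}\cap\Delta .
\]
Any $k+1$ distinct directions $v_a$ are linearly independent. In particular, $U_a\cap U_b=\{0\}$ for $a\ne b$. The vector $c^\top$ is the first row of $v_ac^\top$, so $|U_a|\le(2B)^T=\mathcal{O}(q)$.

\paragraph{Types.} The \textit{type} of a non-zero vector $c\in\ZZ^T$ is the pair $(b,i)$, where $2^b$ is the largest power of two dividing all entries of $c$, and $i$ is the first position in which $c/2^b$ is odd. Let $U_a^\theta$ be the set of non-zero $v_ac^\top\in U_a$ for which $c$ has type $\theta$. These sets partition $U_a\setminus\{0\}$, and each is closed under negation. At most $T\lceil\log B\rceil$ types occur, and from now on we consider only those.

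\begin{lemma}
\label{lem:types}
If a non-empty list of non-zero vectors in $\ZZ^T$ sums to zero, then the lexicographically least type in the list occurs an even number of times.
\end{lemma}
\begin{proof}
Let $(b,i)$ be that type, and reduce the $i$-th entries modulo $2^{b+1}$. Vectors of type $(b,i)$ contribute $2^b$, and all the others contribute $0$.
\end{proof}

\subsection{Part 2: The Construction}
\label{subsect:odd_construction}

Let $h$ be the odd one of the two numbers $k+1$ and $k+2$. A \textit{history} of length $s$, where $0\le s\le h$, is a sequence
\[
    \sigma=\big((t_1,\theta_1),\dots,(t_s,\theta_s)\big),
\]
in which $1\le t_1<\dots<t_s\le T$ and the $\theta_i$ are types. We call $t_1,\dots,t_s$ the \textit{corners} of $\sigma$, set $t_0=0$, and write $|\sigma|=s$ and $t(\sigma)=t_s$. The prefix of $\sigma$ of length $i$ is denoted $\sigma_i$. Histories form a tree, in which the children of $\sigma$ are its extensions by one pair.

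The number of histories is $\Lambda=\tO(1)$. Number them by $1,\dots,\Lambda$, and write $v_\sigma$, $U_\sigma$ and $U_\sigma^\theta$ accordingly. Thus every history has a direction of its own. We refer to the coordinates of $z=(z_1,\dots,z_T)\in\Delta^T$ as its \textit{blocks}.

\begin{definition}
\label{defn:cells}
Let $\sigma$ be a history as above. Consider those $z\in\Delta^T$ such that, for every $i\in[s]$,
\[
    z_t\in U_{\sigma_{i-1}} \ \text{ for } t_{i-1}<t<t_i, \quad\text{and}\quad z_{t_i}\in U_{\sigma_{i-1}}^{\theta_i}.
\]
The cell $C_\sigma$ consists of those among them with $z_t=0$ for all $t>t_s$. The flat $F_\sigma$ consists of those with $z_t\in U_\sigma$ for all $t>t_s$. We let $L_s$ be the union of the cells with $|\sigma|=s$. In particular, $L_0=\{0\}$.
\end{definition}

\begin{lemma}
\label{lem:telescope}
The cells are pairwise disjoint, and for every $0\le s<h$,
\[
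    \sum_{|\sigma|=s}\one_{F_\sigma}=\one_{L_s}+\one_{L_{s+1}}.
\]
\end{lemma}
\begin{proof}
Let $z\in C_\sigma$ with $|\sigma|=s\ge1$. The last non-zero block of $z$ is in position $t_s$, and belongs to $U_{\sigma_{s-1}}^{\theta_s}$. Since distinct sets $U_a$ meet only in $0$, this block determines $\sigma_{s-1}$ and $\theta_s$. Hence $z$ determines $\sigma$, and the cells are disjoint.

Next let $|\sigma|<h$ and $z\in F_\sigma$. If $z$ vanishes after position $t(\sigma)$, then $z\in C_\sigma$. Otherwise, the position and type of its last non-zero block specify a child of $\sigma$ whose cell contains $z$. Conversely, all of these cells lie in $F_\sigma$. So $F_\sigma$ is the disjoint union of $C_\sigma$ and the cells of the children of $\sigma$. Now sum over $|\sigma|=s$.
\end{proof}

The graph $G$ has vertex set $V\eqdef\cX^T$, with
\[
    x\sim y\iff x-y\in L_h .
\]
Cells are closed under negation and $0\notin L_h$, so this is a simple graph. By (\ref{eq:frames}), and since $B^T=q$, its order is as stated in \Cref{thm:odd_construction}.

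\paragraph{The Rank.} As $h$ is odd, the alternating sum of the identities in \Cref{lem:telescope} is
\begin{equation}
\label{eq:alternating}
    \one_{\{0\}}+\one_{L_h}=\sum_{|\sigma|<h}(-1)^{|\sigma|}\,\one_{F_\sigma}.
\end{equation}
Evaluated at $x-y$, the left side is the $(x,y)$ entry of $A_G+I$. Each flat is a Cartesian product, so the matrix $\big(\one_{F_\sigma}(x-y)\big)_{x,y\in V}$ is a Kronecker product of $T$ matrices indexed by $\cX$.

A factor that is not at a corner is the matrix of a relation $X-Y\in U_a$, with $a\le\Lambda$. Denote the rows of a frame $X$ by $X^{(0)},\dots,X^{(k)}$. The relation holds exactly when $X$ and $Y$ have the same value of
\[
    \big(X^{(i)}-a^iX^{(0)}\big)_{1\le i\le k}.
\]
So it is an equivalence relation with at most $(2\Lambda^kB)^{kT}=\tO(q^k)$ classes. A factor at a corner has rank at most $|\cX|\le q^{k+1}$. There are at most $h-1\le k+1$ corners, and at most $\Lambda$ terms in (\ref{eq:alternating}). Therefore $\rank(A_G+I)=\tO(q^{kT+k+1})$.

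\paragraph{The Odd Girth.} The next lemma completes the proof of \Cref{thm:odd_construction}.

\begin{lemma}
\label{lem:girth}
The graph $G$ has no odd cycle of length at most $2k+1$.
\end{lemma}
\begin{proof}
Suppose that there is a cycle of odd length $m\le 2k+1$. Let $z^1,\dots,z^m$ be the differences of its consecutive vertices, and say $z^i\in C_{\sigma^i}$ with $|\sigma^i|=h$.

Fix a position $t$. The non-zero blocks among $z^1_t,\dots,z^m_t$ are the steps of a closed walk in $\cX$, and each has the form $v_\rho c^\top$ for some history $\rho$. By \Cref{lem:gram}, their directions span a space of dimension at most $k$. Any $k+1$ distinct directions are independent. So at most $k$ distinct directions occur, and those that occur are independent. Since the steps sum to zero, they cancel in each direction separately:
\begin{equation}
\label{eq:separate}
    \sum_{i\,:\,z^i_t\in U_\rho\setminus\{0\}}z^i_t=0 \qquad\text{for every position $t$ and every history $\rho$.}
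\end{equation}

Let $m(\rho)$ be the number of indices $i$ for which $\rho$ is a prefix of $\sigma^i$. We claim that if $|\rho|<h$ and $m(\rho)$ is odd, then $\rho$ has a child $\rho'$ with $m(\rho')$ odd and $m(\rho')\le m(\rho)-2$.

Call a child $\rho'$ of $\rho$ \textit{used} if $m(\rho')>0$, and let $t$ be the largest value of $t(\rho')$ over the used children. If $z^i_t\in U_\rho\setminus\{0\}$, then by \Cref{defn:cells} the history $\sigma^i$ passes through a child $\rho'$ of $\rho$ with $t(\rho')\ge t$, and hence with $t(\rho')=t$. Conversely, if $\sigma^i$ passes through the child obtained by appending $(t,\theta)$, then $z^i_t\in U_\rho^\theta$. By (\ref{eq:separate}) and \Cref{lem:types}, it follows that $m(\rho')$ is even for some used child $\rho'$. The values of $m$ on the children sum to the odd number $m(\rho)$. So another child has an odd value, which is at most $m(\rho)-2$.

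Starting at the root, where the value is $m$, we apply the claim $h$ times. This gives $m\ge 2h+1\ge 2k+3$, a contradiction.
\end{proof}

\section{Rank-Ramsey Graphs from Sparsified Lifts}
\label{sect:lift}

We now turn to cliques, and prove the following.

\begin{theorem}
\label{thm:clique_construction}
Fix $j\ge3$, and let $T>4$ be a multiple of $j+1$. For every large $B$ there is a graph $H$ with $\omega(H)\le 3\cdot2^j-1$, such that
\[
    |V(H)|=\Omega\left(q^{5T-\frac{3T}{j+1}-17}\right) \quad\text{and}\quad \rank(A_H+I)=\tO\left(q^{2T+5}\right).
\]
\end{theorem}

As $T$ grows, the ratio of the exponents tends to $2/(5-\frac{3}{j+1})=\frac{2j+2}{5j+2}$, so \Cref{thm:main_clique} follows.

For the rest of this section, $G$ is the triangle-free graph of \Cref{subsect:odd_construction}, with $k=1$ and $h=3$. We put $M\eqdef A_G+I$. Recall that $|V|=\Omega(q^{2T-8})$ and $\rank(M)=\tO(q^{T+2})$.

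\subsection{Part 1: A Sparse Cover}

We first interpolate between $J$ and $M$ by matrices that become sparser as their rank grows.

\begin{lemma}
\label{lem:chain}
There are symmetric binary matrices $J=P_0\ge P_1\ge\dots\ge P_T\ge M$, indexed by $V$, such that $\rank(P_u)=\tO(q^{u+2})$ and every row of $P_u$ has $\tO(q^{2T-u})$ ones.
\end{lemma}
\begin{proof}
Let $L=L_0\cup L_1\cup L_2\cup L_3$. For $z\in\Delta^T$, let $z^{\le u}$ be obtained from $z$ by zeroing all blocks after position $u$. Define
\[
    P_u(x,y)\eqdef\one_L\big((x-y)^{\le u}\big).
\]
These matrices are symmetric, $P_0=J$, and $P_T\ge M$.

The set $L$ is closed under truncation. Indeed, let $z\in C_\sigma$ with $z^{\le u}\ne0$, and let $t\le u$ be the position of the last non-zero block of $z^{\le u}$. Then $z_t\in U_\rho^\theta$ for a proper prefix $\rho$ of $\sigma$ and some type $\theta$, and $z^{\le u}$ lies in the cell of $\rho$ extended by $(t,\theta)$. Hence $P_u\ge P_{u+1}$.

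By \Cref{lem:telescope}, $\one_L=\sum_{|\sigma|\in\{0,2\}}\one_{F_\sigma}$. On truncated vectors, the terms with $t(\sigma)>u$ vanish. Each other term gives a Kronecker product whose last $T-u$ factors are $J$. Its first $u$ factors have rank $\tO(q)$, except for at most two corners of rank at most $q^2$. So $\rank(P_u)=\tO(q^{u+2})$.

Finally, given $x$ and $\sigma$, there are $\mathcal{O}(q)$ choices for each of the first $u$ blocks of $y$, and at most $q^2$ choices for each of the others. So a row has $\tO(q^{u+2(T-u)})$ ones.
\end{proof}

In particular, $G$ has maximum degree $\tO(q^T)$. Now let $W\eqdef V\times V$, and consider the following matrices indexed by $W$:
\[
    M_1\eqdef M\otimes J,\qquad M_2\eqdef J\otimes M,\qquad M_1\odot M_2=M\otimes M.
\]
The entrywise maximum of $M_1$ and $M_2$ is sparse, but it involves their product, whose rank is $\rank(M)^2$. The next lemma covers it by a sparse matrix of rank close to $\rank(M)$.

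\begin{lemma}
\label{lem:cover}
There is a symmetric binary matrix $N$, indexed by $W$, such that $N\ge M_1$ and $N\ge M_2$, $\rank(N)=\tO(q^{T+5})$, and every row of $N$ has $\tO(q^{3T})$ ones.
\end{lemma}
\begin{proof}
Set $P_{T+1}=0$ and
\[
    N\eqdef\sum_{u=0}^{T}(P_u-P_{u+1})\otimes P_{T-u}.
\]
Given $w=(w_1,w_2)$ and $w'=(w'_1,w'_2)$, let $u$ be the largest index with $P_u(w_1,w_1')=1$. Then $N(w,w')=P_{T-u}(w_2,w_2')$, so $N$ is binary. If $M(w_1,w_1')=1$, then $u=T$ and this entry is $1$. If $M(w_2,w_2')=1$, it is $1$ for every $u$. By \Cref{lem:chain}, the $u$-th term has rank $\tO(q^{u+3}\cdot q^{T-u+2})$, and $\tO(q^{2T-u}\cdot q^{T+u})$ ones in each row.
\end{proof}

\subsection{Part 2: The Construction}

Set
\[
    y\eqdef\frac{3T}{j+1}+1,\qquad Q\eqdef q^y,\qquad m\eqdef\lfloor(T-y)\log q\rfloor .
\]
Note that $y<T$, since $j\ge3$ and $T>4$. Call two points of $W$ \textit{aligned} if they are equal in one coordinate and adjacent in $G$ in the other.

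\begin{lemma}
\label{lem:hash}
For large $B$, there are functions $g_1,\dots,g_m:W\to[Q]$ and a set $W'\subseteq W$ with $|W'|\ge|W|/2$, such that for all distinct $w,w'\in W'$:
\begin{enumerate}
    \item If $N(w,w')=1$, then $g_i(w)=g_i(w')$ for at most $j$ indices $i$.
    \item If $w$ and $w'$ are aligned, then $g_i(w)=g_i(w')$ for at most $j-2$ indices $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose all values of the $g_i$ independently and uniformly. Two distinct points agree on at least $r$ of the functions with probability at most $m^rQ^{-r}=\tO(q^{-ry})$. So for a fixed $w$, the expected number of $w'\in W$ that violate either condition is
\[
    \tO\left(q^{3T-(j+1)y}\right)+\tO\left(q^{T-(j-1)y}\right)=o(1).
\]
Here we used $(j+1)y>3T$, and $(j-1)y>3T/2$ for $j\ge3$. Hence, for some choice of the functions, at most half of the points of $W$ belong to a violating pair. Delete these points.
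\end{proof}

From now on, all matrices indexed by $W$ are restricted to $W'$. Let $D_i$ be the binary matrix of the relation $g_i(w)=g_i(w')$, so that $\rank(D_i)\le Q$. Let $E_i$ be the binary matrix, indexed by $\{0,1\}^m$, with $E_i(e,e')=1$ exactly when $i$ is the first position in which $e$ and $e'$ differ. We define a matrix indexed by $W'\times\{0,1\}^m$:
\begin{equation}
\label{eq:star}
    M^\star\eqdef(M_1\odot M_2)\otimes J-\sum_{i=1}^m\big((M_1+M_2-N)\odot D_i\big)\otimes E_i .
\end{equation}
If $N$ and all the $D_i$ were $J$, this would be the lift (\ref{eq:ae}).

Since $N\ge M_1,M_2$, checking the four possible values of $(M_1,M_2)$ at an entry shows that
\[
    M_1\odot M_2-(M_1+M_2-N)=(J-M_1)\odot(J-M_2)\odot N.
\]
So the entry of $M^\star$ at $(w,e)$ and $(w',e')$ is given by the following rule, in which the matrices are evaluated at $(w,w')$:
\begin{equation}
\label{eq:rule}
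    \begin{cases}
        (1-M_1)(1-M_2)N & \text{if $e$ and $e'$ first differ in position $i$, and $g_i(w)=g_i(w')$,}\\
        M_1M_2 & \text{otherwise.}
    \end{cases}
\end{equation}
Thus $M^\star$ is symmetric and binary, with ones on its diagonal. Let $H$ be the graph with $A_H+I=M^\star$.

\paragraph{The Order and the Rank.} The order of $H$ is $|W'|\cdot 2^m=\Omega(q^{4T-16}\cdot q^{T-y})$, as stated in \Cref{thm:clique_construction}. By (\ref{eq:star}), and since $Q\cdot2^m\le q^T$,
\[
    \rank(M^\star)\le\rank(M)^2+m\cdot\big(2\rank(M)+\rank(N)\big)\cdot Q\cdot2^m=\tO\left(q^{2T+5}\right).
\]

\subsection{Part 3: The Clique Number}

By (\ref{eq:rule}), two distinct vertices with the same $w$ are not adjacent in $H$. We may therefore identify the vertices of a clique with points of $W'$, each carrying a \textit{label} $e\in\{0,1\}^m$. Colour a pair in the clique \textit{red} if $M_1=M_2=1$ on it, and \textit{blue} otherwise. The rule (\ref{eq:rule}) implies:
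\begin{itemize}
    \item[(R1)] A blue pair has $M_1=M_2=0$ and $N=1$. So either coordinate alone determines the colour of a pair.
    \item[(R2)] A pair with equal labels is red. A pair whose labels first differ in position $i$ is blue if and only if $g_i$ takes the same value on its two points.
\end{itemize}
A set is called blue if all of its pairs are blue. Since $G$ is triangle-free, red triangles are very restricted.

\begin{lemma}
\label{lem:square}
Every red triangle in a clique $K$ contains an aligned pair. It lies in a set $S\subseteq K$ of at most four points, such that all pairs inside $S$ are red and all pairs between $S$ and $K\setminus S$ are blue.
\end{lemma}
\begin{proof}
In each coordinate, the three points are pairwise equal or adjacent in $G$, so they take at most two values. Being distinct, they are three points of a grid $\{x,x'\}\times\{z,z'\}$, with $x\sim x'$ and $z\sim z'$. Two of them are aligned. Let $S$ be the set of points of $K$ in this grid. All pairs inside $S$ are red.

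Let $w\in K\setminus S$. By (R1), $w$ has the same colour to any two points of $S$ that share a coordinate, and hence to all of $S$. If that colour were red, then $w_1$ would be equal or adjacent to both $x$ and $x'$, which forces $w_1\in\{x,x'\}$. Likewise $w_2\in\{z,z'\}$, contradicting $w\notin S$.
\end{proof}

We call $S$ the \textit{square} of the triangle. To bound the cliques, we split them by their labels and count the hash functions that become constant along the way.

\begin{definition}
A clique is at level $\ell\ge1$ if there are indices $i_1<\dots<i_\ell$ such that $g_{i_1},\dots,g_{i_\ell}$ are constant on it, and its labels all agree in the first $i_\ell$ positions. Every clique is at level $0$.
\end{definition}

Let $K$ be a clique at level $\ell$ whose labels are not all equal, and let $i$ be the first position in which they disagree. The $i$-th bit splits $K$ into two non-empty \textit{sides}, $K_0$ and $K_1$. Write $g\eqdef g_i$. We will use two facts. By (R2), a pair with one point on each side is blue if and only if $g$ agrees on it. Also, $i$ exceeds the $\ell$ indices already found, so any subset of one side on which $g$ is constant is at level $\ell+1$.

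\begin{lemma}
\label{lem:blue}
A blue clique at level $\ell\le j$ has at most $2^{j-\ell}$ points.
\end{lemma}
\begin{proof}
We use downward induction on $\ell$. If the clique has at least two points, then its labels are distinct by (R2), so it splits into sides. All pairs between the sides are blue, so $g$ is constant on the whole clique. If $\ell=j$, then such a pair has $N=1$ and agrees on $j+1$ hash functions, contrary to \Cref{lem:hash}. If $\ell<j$, then both sides are blue cliques at level $\ell+1$, and the induction hypothesis applies.
\end{proof}

\begin{lemma}
\label{lem:clique}
A clique $K$ at level $\ell\le j$ has at most $3\cdot2^{j-\ell}-1$ points.
\end{lemma}
\begin{proof}
Again we use downward induction. Put $p=2^{j-\ell}$. By \Cref{lem:hash} and \Cref{lem:square}, $K$ contains no red triangle when $\ell\ge j-1$. If $\ell=j$, then by \Cref{lem:blue} it contains no blue pair either, so $|K|\le2$.

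Now let $\ell<j$, so that $p\ge2$. We have three bounds at our disposal. A blue subset of $K$ has at most $p$ points. A subset at level $\ell+1$ has at most $3p/2-1$ points. A blue subset at level $\ell+1$ has at most $p/2$ points.

If all labels in $K$ are equal, then all pairs are red, and $|K|\le4\le 3p-1$ by \Cref{lem:square}. Otherwise, split $K$ into its sides.

\medskip\noindent\textit{Case 1: Some red triangle meets both sides.} Then $\ell\le j-2$, so $p\ge4$. Let $S$ be the square of this triangle, and pick $u_0\in S\cap K_0$ and $u_1\in S\cap K_1$. This pair is red, so $g(u_0)\ne g(u_1)$. All pairs leaving $S$ are blue, so $g$ equals $g(u_1)$ on $K_0\setminus S$, and $g(u_0)$ on $K_1\setminus S$. Hence both of these sets are at level $\ell+1$, and all pairs between them are red.

If one of the two sets is empty, then $|K|\le4+(3p/2-1)$. If both are blue, then $|K|\le4+p$. Otherwise, they contain a red triangle that meets both of them. Every point of $K\setminus S$ forms a red pair with a point of this triangle, and so belongs to its square. Then $|K|\le8$. As $p\ge4$, each of these bounds is at most $3p-1$.

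\medskip\noindent\textit{Case 2: No red triangle meets both sides.} Then we have:
\begin{quote}
$(\dagger)$ For every point $u$, the points on the other side with $g\ne g(u)$ form a blue set.
\end{quote}
If both sides are blue, then $|K|\le2p$. So assume, without loss of generality, that $K_1$ contains a red pair $w,w'$. By $(\dagger)$, the only values $g$ can take on $K_0$ are $g(w)$ and $g(w')$. Let $c$ be a value that it takes on $K_0$. Let $K_1'$ be the set of points of $K_1$ with $g=c$, and let $K_1''=K_1\setminus K_1'$. Then $K_1'$ is at level $\ell+1$, and $K_1''$ is blue by $(\dagger)$. There are three possibilities.
\begin{itemize}
    \item $g$ is constant on $K$. Both sides are at level $\ell+1$, so $|K|\le 2(3p/2-1)$.
    \item $g$ is constant on $K_0$, and $K_1''\ne\emptyset$. Applying $(\dagger)$ to a point of $K_1''$ shows that $K_0$ is blue, and it is at level $\ell+1$. So
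    \[
        |K|=|K_0|+|K_1'|+|K_1''|\le p/2+(3p/2-1)+p=3p-1 .
    \]
    \item $g$ takes two distinct values on $K_0$, namely $g(w)$ and $g(w')$. Applying $(\dagger)$ to $w$ and to $w'$ shows that both fibres of $g$ in $K_0$ are blue. Applying it to a point of $K_0$ with $g\ne c$ shows that $K_1'$ is blue. These three sets are at level $\ell+1$, so $|K|\le3\cdot p/2+p\le3p-1$. \qedhere
\end{itemize}
\end{proof}

Taking $\ell=0$ gives $\omega(H)\le3\cdot2^j-1$. This proves \Cref{thm:clique_construction}, and with it \Cref{thm:main_clique}.

\section{Open Problems}
\label{sect:open}

\Cref{thm:main_odd} settles the exponent when short odd cycles are forbidden, including the case $\nu_2(n)=n^{1/2+o(1)}$. For larger cliques much less is known. By \Cref{thm:main_clique}, the exponent first falls below $1/2$ at some $d$ between $3$ and $23$.

\begin{openq}
What is the least $d$ for which $\nu_d(n)=\mathcal{O}(n^{1/2-c})$ with some constant $c>0$? Is $\nu_3(n)=n^{1/2+o(1)}$?
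\end{openq}

The statement one would most like to decide is whether complement rank behaves like the independence number, up to a constant factor in the exponent. We can neither prove nor refute it.

\begin{openq}
Is there an absolute constant $C$ such that $\nu_d(n)\le n^{C/d+o(1)}$ for every fixed $d$?
\end{openq}

Finally, restricting to a common Gram matrix costs more than any power of $\log n$, as in Behrend's construction. We do not know whether such a loss is inherent.

\begin{openq}
Is $\nuodd_{2k+1}(n)\le n^{k/(k+1)}(\log n)^{\mathcal{O}(1)}$ for every fixed $k$?
\end{openq}

\end{document}
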